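\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bG}{\mathbf G}
\newcommand{\ca}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
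\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\fp}{fix}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A gap theorem for fixed points]{On a gap below Neumann's bound for fixed points in primitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni, Guralnick and Liebeck showed that a non-regular primitive group of degree $n$ has an element whose number of fixed points lies between $1$ and $n^{1/3}$. We lower the exponent to $1/4$ outside three explicit families, all attached to $\PGL_2$. The new exponent is optimal. The result holds for all affine groups, and for all other primitive groups whose socle has sufficiently large simple factors. For alternating groups and classical groups of large rank we obtain the bound $n^{o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

How few points can an element of a primitive permutation group fix, given that it fixes one? The question goes back to the 1966 thesis of Peter Neumann \cite{Neu}. Write $\fp(g)$ for the number of fixed points of a permutation $g$, and $f(G)$ for the least positive value of $\fp$ on $G$. Neumann proved that $f(G)\le n/2$ for a non-regular transitive group of degree $n$, and conjectured that $f(G)\le n^{1/2}$ when the group is primitive.

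For an affine group $V\rtimes H$, the problem is to find $g\in H$ with a small fixed space $C_V(g)$. Segal and Shalev \cite{SS} settled this case. After refinements in \cite{IKMM,GMar}, Guralnick and Malle \cite{GM} reached the bound $\frac13\dim V$. The remaining primitive groups were treated recently by Garzoni, Guralnick and Liebeck.

\begin{theorem}[\cite{GGL,GM}]\label{t:old}
If $G$ is a finite primitive non-regular group of degree $n$, then $f(G)\le n^{1/3}$. The inequality is strict if $G$ is not affine.
\end{theorem}

The examples in \cite{GGL,GM} that attain or approach this bound are all built from $\SO_3\cong\PGL_2$. Our main result accounts for this, and shows that there is a gap below these examples. Call a subgroup of $\PSL_2(q)$ \emph{special} if it is a subfield subgroup, or is isomorphic to $A_4$, $S_4$ or $A_5$.

\begin{theorem}\label{t:main}
There is an absolute constant $c_0$ with the following property. Let $G$ be a finite primitive non-regular group of degree $n$. If $G$ is not affine, assume that the simple factors of its socle have order at least $c_0$. Then $G$ has an element $g$ with
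\[
1\le\fp(g)\le n^{1/4}
\]
if and only if $G$ is not one of the following:
\begin{itemize}
\item[(i)] an affine group $\F_q^3\rtimes H$, with $q$ odd and $H\le\SO_3(q)$;
\item[(ii)] $\PSL_2(q)$ or $\PGL_2(q)$, with a point-stabilizer meeting $\PSL_2(q)$ in a special subgroup;
\item[(iii)] a group of simple diagonal type with $\PSL_2(q)^2\le G\le\PGL_2(q)^2$.
\end{itemize}
In these three families $f(G)/n^{1/3}$ is bounded away from zero.
\end{theorem}

The exponent $1/4$ cannot be lowered. Indeed, for a prime $p\ge5$, each element of $\PGL_3(p)$ fixes a $2$-space in the irreducible $8$-dimensional module of trace zero matrices.

We have not computed $c_0$, and we do not know whether the finitely many smaller simple groups give further examples with $f(G)>n^{1/4}$. The constant plays no part in the next statement.

\begin{corollary}\label{c:equality}
Equality holds in Theorem \ref{t:old} precisely for the groups in Theorem \ref{t:main}(i).
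\end{corollary}

The affine case rests on a theorem about linear groups. Guralnick and Malle \cite[\S1]{GM} suggested that their constant $1/3$ could be improved in large dimension. In fact it can be improved in every dimension other than three.

\begin{theorem}\label{t:linear}
Let $V$ be a vector space over an algebraically closed field $K$, and let $1\ne H\le\GL(V)$ be finite and irreducible. Then some $g\in H$ has $\dim C_V(g)\le\frac14\dim V$, unless $\dim V=3$, $\operatorname{char}K\neq2$ and $H$ is conjugate to a subgroup of $\SO_3(K)$.
\end{theorem}

For almost simple groups much more is true in large rank.

\begin{theorem}\label{t:eps}
Let $\eps>0$, and let $G$ be an almost simple primitive group of degree $n$. If the socle $T$ is alternating of sufficiently large degree, or classical of sufficiently large dimension, then some $g\in T$ satisfies $1\le\fp(g)\le n^\eps$.
\end{theorem}

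Actions on the cosets of subfield subgroups show that this fails in bounded rank. The key to its proof is the following result. For simple groups in characteristic zero it is due to Guralnick and Malle \cite[Theorem 6.1]{GM}, who predicted in \cite[\S1]{GM2} that the bound on fixed spaces should hold in all characteristics.

\begin{theorem}\label{t:quasi}
For each $\eps>0$ there is $d_0$ such that every finite quasisimple absolutely irreducible linear group of dimension $d\ge d_0$, in any characteristic, has an element whose eigenspaces all have dimension at most $\eps d$.
\end{theorem}

The paper is arranged as follows. Section \ref{s:red} reduces the non-affine part of Theorem \ref{t:main} to simple groups, along the lines of \cite[\S3]{GGL}; we now also need elements outside the socle. Theorem \ref{t:linear} is proved in Section \ref{s:affine}, and Theorem \ref{t:quasi} in Section \ref{s:quasi}. Sections \ref{s:alt} and \ref{s:class} give Theorem \ref{t:eps}, and Section \ref{s:bounded} treats groups of Lie type of bounded rank.

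From \cite{GM,GMar} we take two techniques: Scott's lemma, and averaging over cosets of a normal subgroup. What takes us below $1/3$ is a dichotomy for involutions. If an involution fixes half of the module, then Scott's lemma gives $1/4$. If none does, then $2$-subgroups have small fixed spaces, and we find the element in a $2$-local subgroup. We use the classification of finite simple groups, the known results on their maximal subgroups, and some tables in \cite{atlas,GGL,modatlas}. No new machine computation is involved.

\section{Preliminaries}

Throughout, $K$ is an algebraically closed field of characteristic $p\ge0$. For an element $g$ and a subgroup $X$ acting on a $K$-space $V$, put
\[
c_\alpha(g)=\frac{\dim\ker(g-\alpha)}{\dim V},\qquad c(g)=c_1(g),\qquad c(X)=\frac{\dim C_V(X)}{\dim V}.
\]
If $B$ is a transitive normal subgroup of a permutation group with point-stabilizer $H$, and $g\in H$, then counting the $b\in B$ with $g^b\in H$ gives
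\begin{equation}\label{e:fix}
\fp(g)=|C_B(g)|\,\frac{|g^B\cap H|}{|B\cap H|}\le|C_B(g)|.
\end{equation}

\begin{lemma}\label{l:eigen}
\begin{itemize}
\item[(i)] $c_\alpha(g\otimes h)$ is at most the mean of $c_{\alpha/\beta}(g)$, as $\beta$ runs over the eigenvalues of $h$ with multiplicity.
\item[(ii)] If $g$ permutes the summands of $V_1\oplus\dots\oplus V_l$ cyclically, then its $\alpha$-eigenspace has the same dimension as the $\alpha^l$-eigenspace of $g^l$ on $V_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), triangularize $h$. For (ii), project to $V_1$.
\end{proof}

\begin{lemma}\label{l:scott}
Let $S$ be a non-abelian simple group, and let $V$ be a direct sum of nontrivial irreducible $KS$-modules. If $S=\gen{x,y}$, then $c(x)+c_\alpha(y)+c_\alpha(xy)\le1$ for all $\alpha\in K^\times$. Every $x\ne1$ belongs to such a generating pair.
\end{lemma}

\begin{proof}
Apply Scott's lemma \cite{Scott} to $x$ and $\alpha^{-1}y$ on each summand. The last assertion is the theorem of Guralnick and Kantor \cite{GK}.
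\end{proof}

We write $\cyc(g)$ for the number of cycles of a permutation $g$.

\begin{lemma}\label{l:perm}
Let $N=S_1\times\dots\times S_k$ be a product of copies of a non-abelian simple group $S$, acting on a finite set $\Delta$ with no fixed point.
\begin{itemize}
\item[(i)] Some $g\in N$ of prime order $\ell\ge5$ fixes a proportion $\varphi$ of $\Delta$ with $\varphi/2+(1-\varphi)/\ell\le1/4$.
\item[(ii)] If each point is moved by at least two of the $S_i$, then $\cyc(g)\le|\Delta|/4$ for some $g\in N$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 3.4]{GGL}, some $x\in S$ of prime order $\ell\ge5$ has at most $|\Delta'|/3$ cycles on every $S$-set $\Delta'$ without fixed points. Let $X$ be the set of conjugates of nontrivial powers of $x$. Then $|X|\ge20$, and a proper subgroup of $S$ contains at most a proportion $\theta=(\ell-3)/(3\ell-3)$ of $X$.

Choose $g$ uniformly from $X^k$, and let $J$ be a point-stabilizer in $N$. If $J$ projects onto some $S_i\not\le J$, then $J\cap S_i=1$, so $g\in J$ with probability at most $1/20$. Otherwise the projection to each $S_i\not\le J$ is proper. Hence some $g$ has $\varphi\le\theta$, which gives (i). In (ii) some $g$ has $\varphi\le\max(\theta^2,1/20)$, and then $\varphi+(1-\varphi)/\ell\le1/4$.
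\end{proof}

Finally we record a theorem of Hughes, Thompson and Kegel \cite{Kegel}.

\begin{lemma}\label{l:kegel}
Let $M$ be a non-nilpotent normal subgroup of a finite group, and let $e$ be a prime. Then each coset of $M$ contains an element $a$ with $a^e\neq1$.
\end{lemma}

\subsection*{Notation}
A random element of a group need not be uniformly distributed, and $\E$ denotes expectation. We define $f(C)$ for a coset $C$ just as for a group. We write $a\ll b$ if $a=O(b)$. The classes $\ca C_1,\dots,\ca C_8,\ca S$ of subgroups of classical groups are those of \cite{Asch,KL}.

\section{Reduction to simple groups}\label{s:red}

For a non-abelian simple group $T$, let $\ca A(T)$ consist of the point-stabilizers of $T$ in the primitive groups with socle $T$.

\begin{theorem}\label{t:simple}
Let $T$ be a sufficiently large non-abelian simple group and let $M\in\ca A(T)$. Unless $T=\PSL_2(q)$ and $M$ is special, some $g\in M$ fixes at most $|T:M|^{1/4}$ cosets of $M$.
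\end{theorem}

In this section we assume Theorem \ref{t:simple} and Corollary \ref{c:cycles}, and deduce Theorem \ref{t:main} for non-affine groups. By the O'Nan--Scott theorem, such a group is almost simple, of simple diagonal type, in product action, or of twisted wreath type. We write $T$ for a simple factor of the socle, and assume that $|T|$ is large.

We start with $T=\PSL_2(q)$. For $a\in\Aut(T)$, let $e=e(a)$ be its order modulo $\PGL_2(q)$. By Shintani descent, $C_T(a)$ embeds in the centralizer in $\PGL_2(q^{1/e})$ of an element of the same order as $a^e$. Thus
\begin{equation}\label{e:shin}
|C_T(a)|\le q^{3/e},\qquad\text{and}\qquad |C_T(a)|\le2(q^{1/e}+1)\ \text{ if }a^e\ne1.
\end{equation}
In particular $|C_T(a)|\le2q+2$ whenever $a^2\ne1$. We shall also use the elements
\begin{equation}\label{e:torus}
a=\diag(\lambda,1)\phi,\qquad a^e=\diag\bigl(\lambda\lambda^\phi\cdots\lambda^{\phi^{e-1}},1\bigr),
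\end{equation}
where $\phi$ is a field automorphism of order $e$. Suppose that $e$ is bounded, and that $\lambda$ ranges over a square class of a large subfield of $\F_q$ (possibly $\F_q$ itself). As norms are surjective, we can then make the order of $a^e$ large.

\begin{lemma}\label{l:psl2}
Let $T=\PSL_2(q)$ with $q$ large, and let $A$ be primitive of degree $m$ with socle $B$. Suppose that either $B=T$ has special point-stabilizer, or $B=T^k$ and $A$ is of simple diagonal type.
\begin{itemize}
\item[(a)] Every coset $C$ of $B$ in $A$ has $f(C)\le m^{1/2}$.
\item[(b)] If $A$ is as in Theorem \ref{t:main}(ii) or (iii), then $f(A)\gg m^{1/3}$. Otherwise $f(A)\le m^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be a point-stabilizer and put $M=H\cap B$. Each coset of $B$ meets $H$ in a coset of $M$.

Suppose first that $B=T$. If $M$ is a subfield subgroup, write $q=q_0^b$ with $b$ prime; then $m$ has order of magnitude $(q/q_0)^3$. Otherwise $m$ has order of magnitude $q^3$, and we set $b=\infty$. If $A\le\PGL_2(q)$ and $1\neq g\in H$, then $\fp(g)\ge|C_A(g):C_H(g)|\gg m^{1/3}$.

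For (a), if $b\ge5$ we choose $a\in C\cap H$ with $a^2\ne1$, and obtain $\fp(a)\le2q+2\le m^{1/2}$. If $e\ge5$ on $C$, the first bound in \eqref{e:shin} suffices. For the rest of (b), Lemma \ref{l:kegel} provides $a\in H$ with $e$ prime and $a^e\neq1$. The second bound in \eqref{e:shin} then suffices unless $e=2$ and $b\le3$.

So assume that $b\le3$ and $e\le4$. We may take $M=T\cap\PGL_2(q_0)$, and choose $a$ in the given coset of $M$ as in \eqref{e:torus}, with $\lambda\in\F_{q_0}$ and $|a^e|>2$. Let $F_0$ be the $q_0$-power map. Then $My\mapsto y^{-1}y^{F_0}$ is an injection into $\PGL_2(q)$, and it carries the action of $H$ to conjugation. The image of a fixed point of $a$ commutes with $a^e$. It is therefore $\diag(\mu,1)$, where $\mu^\phi=\mu$ and $\mu$ has norm $1$ in $\F_{q_0}$. Thus $\fp(a)\le(q-1)/(q_0-1)$, proving (a). If $e=2$, there are at most $2$ such $\mu$ when $b=2$, and at most $q_0+q_0^{1/2}+1$ when $b=3$. This proves (b).

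Now let $B=T^k$, so that $m=|T|^{k-1}$ and $T\le H\le\Aut(T)\times S_k$. Each coset of $M$ in $H$ contains some $g=(a,\sigma)$ with $a^{24}\ne1$; if $e$ divides $24$, this follows from \eqref{e:torus}. We have $\fp(g)=|C_T(a)|^{k-1}$ if $\sigma=1$. In general \eqref{e:fix} gives
\[
\fp(g)\le\prod_i|C_T(a^{l_i})|,
\]
where the $l_i$ are the cycle lengths of $\sigma$. A factor is at most $2q+2$ if $l_i\le4$, and is always less than $q^3$. So $\fp(g)\le(2q+2)^{k-1}$, proving (a).

If $k\ge3$ then $H$ is transitive on the $k$ factors. Take $\sigma$ to be a derangement, and a $k$-cycle if $k$ is prime. For $k=3$, $4$, $5$ and $k\ge6$ respectively, $\fp(g)$ is at most $2q+2$, $(2q+2)^2$, $|T|$ and $(2q+2)^{3k/5}$. Each of these is at most $m^{1/4}$.

Finally let $k=2$, and identify the points with $T$. In case (iii) of Theorem \ref{t:main}, each element of $H$ fixes at least $(q-1)/2$ points. If $H$ contains some $(a,1)$ with $e>1$, we may assume that $e$ is prime and $a^e\ne1$, and then $\fp(a,1)\le2(q^{1/2}+1)$. In the remaining case $H$ contains some $(a,\sigma)$ with $\sigma\ne1$ and $e\le2$. Take $a$ as in \eqref{e:torus} with $|a^2|>2$. The fixed points are the $z\in T$ with $z^a=z^{-1}$. They commute with $a^2$, so $z=\diag(\mu,1)$ with $\mu^\phi=\mu^{-1}$. There are at most $q^{1/2}+1$ of them.
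\end{proof}

Theorem \ref{t:simple} and Lemma \ref{l:psl2}(b) settle the almost simple groups.

\begin{proposition}\label{p:diag}
Theorem \ref{t:main} holds for groups of simple diagonal type.
\end{proposition}

\begin{proof}
By Lemma \ref{l:psl2} we may assume that $T\ne\PSL_2(q)$. The element $(x,\dots,x)$ of the socle $T^k$ fixes $|C_T(x)|^{k-1}$ points, so we need $x$ with $|C_T(x)|^4\le|T|$. In $A_m$, take a cycle of length $m$ or $m-1$. In $\PSL_3^\pm(q)$, take a generator of a maximal torus of order $(q^2-1)/(3,q\mp1)$. In the other groups of Lie type, take a regular unipotent element. With the notation of Section \ref{s:bounded}, its centralizer has order at most $60q^r$ (see the proof of \cite[Lemma 2.3]{GGL}), whereas $|T|\gg q^{5r}/r$ with an absolute constant.
\end{proof}

\begin{proposition}
Theorem \ref{t:main} holds for groups in product action.
\end{proposition}

\begin{proof}
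Here $B^t\le G\le A\wr S_t$ with $t\ge2$, where $A$ is almost simple or simple diagonal, of degree $m$ and with socle $B$. If $f(B)\le m^{1/4}$, then $f(B^t)\le n^{1/4}$. Otherwise Lemma \ref{l:psl2} applies to $A$, by Theorem \ref{t:simple} and the proof of Proposition \ref{p:diag}.

Choose $g\in G$ inducing a derangement of the $t$ coordinates. It has at most $t/2$ cycles on them, and $\fp(g)$ is the product of the numbers of fixed points of the cycle products in $A$. Multiplying $g$ by an element of $B^t$, we can move these cycle products independently within their cosets of $B$. Lemma \ref{l:psl2}(a) now gives $1\le\fp(g)\le m^{t/4}$.
\end{proof}

\begin{proposition}
Theorem \ref{t:main} holds for groups of twisted wreath type.
\end{proposition}

\begin{proof}
We have $G=T^k\rtimes H$ and $n=|T|^k$. By \cite[Theorem C and \S7]{AS}, $H$ is faithful and transitive on the set $\Delta$ of simple factors, $T$ is a section of $H$, and $F^*(H)=S_1\times\dots\times S_e$ is a product of isomorphic non-abelian simple groups. For $g\in H$ we have $\fp(g)\le|T|^{\cyc(g)}$, with cycles counted on $\Delta$. So we need $\cyc(g)\le k/4$.

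If $e=1$ then $S_1$ is large, and Corollary \ref{c:cycles} applies. If some point of $\Delta$ is moved by two of the $S_i$, then so is every point, and Lemma \ref{l:perm}(ii) applies. We may therefore assume that $e\ge2$ and that the supports $\Delta_i$ of the $S_i$ form a block system. Choose $g\in H$ fixing no block, and adjust its cycle products by elements of the $S_i$. It is enough to show that for $b$ normalizing $S_i$, and uniformly random $s\in S_i$, the element $bs$ has on average at most $|\Delta_i|/2$ cycles on $\Delta_i$.

Let $m\ge5$ be the common size of the $S_i$-orbits in $\Delta_i$, and let $\varphi_j$ be the expected proportion of $\Delta_i$ fixed by $(bs)^j$. Clearly $\varphi_1\le1/m$. By the Schur orthogonality relations, $\E(s^bs)$ acts on a unitary irreducible $S_i$-module of dimension $d$ with operator norm at most $1/d$. Since $(bs)^2=b^2s^bs$, it follows that $\varphi_2|\Delta_i|$ is at most the number of irreducible summands of $\mathbb C\Delta_i$. Nontrivial summands have dimension at least $3$, so $\varphi_2\le\lfloor(m+2)/3\rfloor/m$. Hence $3\varphi_1+\varphi_2\le1$, and
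\[
\frac{\E\cyc(bs)}{|\Delta_i|}\le\varphi_1+\frac{\varphi_2-\varphi_1}2+\frac{1-\varphi_2}3\le\frac12.\qedhere
\]
\end{proof}

\section{Affine groups}\label{s:affine}

Theorem \ref{t:linear} implies the affine case of Theorem \ref{t:main}. Indeed, let $G=V\rtimes H$, and regard $V$ as an absolutely irreducible module over its endomorphism field $\F_q$. Extending scalars does not change $c(g)$. So either $f(G)\le n^{1/4}$, or $V=\F_q^3$ with $q$ odd and $H\le\SO_3(q)$. In the latter case each element of $H$ has the eigenvalue $1$, so $f(G)\ge n^{1/3}$. The rest of the section is the proof of Theorem \ref{t:linear}.

\subsection{Some subgroups of simple groups}

Let $\ca F$ be the class of simple groups containing a Frobenius group $E\rtimes\gen u$ isomorphic to $2^4{:}5$ or to $\AGL_1(2^a)$ with $a\ge3$. Let $\ca L$ be the class of those containing $M_{11}$, $\SL_3^\pm(q)$ or $\PSL_3^\pm(q)$ with $q$ odd.

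\begin{lemma}\label{l:classes}
Apart from $A_7$, $\PSU_3(4)$ and $\PSL_2(q)$ with $q$ odd, every non-abelian simple group lies in $\ca F\cup\ca L$.
\end{lemma}

\begin{proof}
We have $\AGL_1(8)<A_8$. In odd characteristic, $2^4{:}5<\Omega_5(q)\cong\PSp_4(q)$ and $\SL_2(8)<{}^2G_2(q)$. The other groups of Lie type, apart from $\PSL_2(q)$, lie in $\ca L$.

Let $q$ be even. For $q\ge8$, both $\SL_2(q)$ and $^2B_2(q)$ contain $\AGL_1(q)$. This covers $\PSL_3^\pm(q)$ for $q\ge8$. It also covers $\Sp_4(q)$ and $\PSU_d(q)$ for $d,q\ge4$, as these contain $\SL_2(q^2)$. Next, $2^4{:}5<\PSL_3(4)$ and $\PSL_3(3)<{}^2F_4(2)'$. For $d\ge4$ we have $A_8\le\PSL_d(q)$ and $\PSp_4(3)\le\PSU_d(2)$. Each remaining group either is isomorphic to a listed exception or contains $G_2(2)'\cong\PSU_3(3)$.

By \cite{atlas}, $J_1$ and $M_{22}$ contain $\AGL_1(8)$. The groups $J_2$, $J_3$, $He$, $Ru$, $Th$ contain $\PSU_3(3)$, $\SL_2(16)$, $\Sp_4(4)$, $A_8$, $\PSL_3(3)$ respectively. The other sporadic groups contain $M_{11}$.
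\end{proof}

Suppose that $p\ne2$, that $E\rtimes\gen u$ as above acts on a $K$-space, and that $c(x)\le1/2$ for all $1\neq x\in E$. Then $c(E)=|E|^{-1}\sum_{x\in E}(2c(x)-1)\le1/|E|$. Since $\gen u$ is semiregular on the nontrivial characters of $E$, we obtain
\begin{equation}\label{e:frob}
c_\alpha(u)\le c(E)+\frac{1-c(E)}{|u|}\le\frac14\qquad\text{for all }\alpha.
\end{equation}
The next lemma is the substitute for \eqref{e:frob} in the class $\ca L$.

\begin{lemma}\label{l:L}
Let $S\in\ca L$ and $p\ne2$. There is a $2$-element $s\in S$, with $x$ the involution in $\gen s$, having the following property. On any $KS$-module with $c(x)<1/2$, a uniformly random generator $g$ of $\gen s$ satisfies $c(g)\le1/4$ and $\sum_\alpha(\E c_\alpha(g))^2\le1/4$.
\end{lemma}

\begin{proof}
We work in the subgroup $L$ given by the definition of $\ca L$. It has one class of involutions. Put $a=c_{-1}(x)>1/2$. A four-subgroup $E$ of $L$ has $c(E)=1-3a/2<1/4$, so $a\le2/3$. We shall find $s$ of order at least $8$ with
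\begin{equation}\label{e:s}
c(s)\le1-3a/2,\qquad c_{-1}(s)\le1/3.
\end{equation}
This suffices. For $\E c_\alpha(g)\le a/4$ if $\alpha$ has order $|s|$, and $\E c_\alpha(g)\le1/3$ otherwise. So the sum of squares is at most $a^2/4+(1-a)/3\le1/4$.

Consider a dihedral $2$-group $\gen{\rho,\tau}$ of order at least $8$, with $\rho$ a rotation and $\tau$ a reflection. Let it act on a space $U$ on which $\rho\tau$ is similar to the central involution. Let $l_{\eps\eta}$ be the multiplicity in $U$ of the character $\rho\mapsto\eps$, $\tau\mapsto\eta$, and let $m$ be the number of $2$-dimensional summands. Comparing the $(-1)$-eigenspaces of the two involutions gives
\begin{equation}\label{e:dih}
l_{+-}+l_{-+}\le m,\qquad\text{with equality if the group has order }8.
\end{equation}

Suppose that $L=M_{11}$, or that $L$ has type $\SL_3^\eps(q)$ with $q\equiv-\eps\pmod4$. A Sylow $2$-subgroup $\gen{s,t}$ is semidihedral, with $\gen s$ of index $2$ and $t^2=1$. The element $st$ is conjugate in $C_L(x)$ to an element of order $4$ in $\gen s$. So we may take $U=C_V(x)$, $\rho=s$ and $\tau=t$. By \eqref{e:dih}, the $1$- and $(-1)$-eigenspaces of $s$ on $U$ are no larger than those of $t$. The latter have dimensions $(1-3a/2)\dim V$ and $(a/2)\dim V$, and \eqref{e:s} follows.

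Now suppose that $q\equiv\eps\pmod4$. Let $i^2=-1$, and put
\[
d=\diag(i,1,-i),\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\oplus(1),\qquad s=d^{-1}w,\qquad z=s^2=\diag(i,i,-1).
\]
Then $\gen{d,s}/\gen z$ is dihedral of order $8$, and $w$ is conjugate in $C_L(z)$ to $d^2z^{-1}$. Take $U=C_V(z)$, $\rho=d$ and $\tau=s$. By \eqref{e:dih}, on $U$ we have
\[
\dim\ker(s-1)\le\dim\ker(d-1)+2\dim\ker(d+1),\qquad\dim\ker(s+1)\le\dim[U,d].
\]
A permutation matrix of order $3$ normalizes $A=\gen{d,z}\cong C_4^2$, and permutes its three characters of order $2$ transitively. So the first inequality gives $c(s)\le c(A^2)=1-3a/2$. Any two of the three images of $z$ under this matrix generate $A$. Hence the three images of $[U,d]$ are independent, and $c_{-1}(s)\le1/3$.
\end{proof}

\subsection{Non-abelian normal subgroups}

Call a module $W$ \emph{exceptional} if $p\ne2$, $\dim W=3$, and the group acts as a simple subgroup $\PSL_2(q)$ of $\SO(W)$ with $q$ odd. In $\SO(W)$, every element of order greater than $2$ has $1$-dimensional eigenspaces.

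\begin{proposition}\label{p:power}
Let $N=S^k$ with $S$ non-abelian simple, and let $W$ be a nontrivial irreducible $KN$-module which is not exceptional. Then some random element $g\in N$ has $\E c(g)\le1/4$ on every twist of $W$ by an automorphism of $N$.
\end{proposition}

\begin{proof}
For a nontrivial irreducible $KS$-module $Y$, let $\tilde Y=\bigoplus_{\sigma\in\Aut(S)}Y^\sigma$. Call $Y$ \emph{good} if some random $g\in S$ has $\E c_\alpha(g)\le1/4$ on $\tilde Y$ for all $\alpha$. After applying a uniformly random automorphism to $g$, the expected values on each $Y^\sigma$ equal those on $\tilde Y$.

If an involution $x$ has $c(x)\ge1/2$ on $\tilde Y$, then $Y$ is good: take $g$ uniformly from $\{y,xy\}$ in Lemma \ref{l:scott}. This always applies when $p=2$. Assume that it does not apply. If $S\in\ca F$ then $Y$ is good by \eqref{e:frob}. If $S\in\ca L$ then Lemma \ref{l:L} applies to $\tilde Y$. We show that for the remaining groups $Y$ is good or exceptional.

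For $A_6$, $A_7$ and $\PSU_3(4)$ we use \cite{atlas,modatlas}. In $A_7$ take $g$ of order $7$, or of order $5$ if $p=7$. In $\PSU_3(4)$ take $g$ of order $13$, or of order $15$ if $p=13$. For $A_6$ with $p\ne3$ our assumption forces $\dim Y=10$, and we take $g$ of order $5$.

Let $S=\PSL_2(q)$ with $q\neq9$ odd and not a power of $p$. Let $Q$ be a Sylow subgroup of order $q$. Then $Y$ lifts to characteristic zero \cite{Burk}. The character table gives $c(Q)\le2/(q+1)$, and also $c(Q)\le1/4$ unless $q=5$ and $Y$ is exceptional. If $q$ is prime, take $g$ uniformly from $Q\setminus\{1\}$. Otherwise $q\ge25$, and an element of order $(q-1)/2$ normalizing $Q$ has $c_\alpha\le2/(q+1)+2/(q-1)<1/4$.

Let $q$ be a power of $p$. By Steinberg's tensor product theorem, the weights of $Y$ are distinct integers of the same parity in $[1-q,q-1]$. So an element of order $(q+1)/2$ has eigenspaces of dimension at most $2$, and $Y$ is good if $\dim Y\ge8$. The smaller dimensions are $3$, $4$, $5$ and $7$. In dimension $3$ the module is exceptional. In dimension $4$ an involution has $c=1/2$. In dimensions $5$ and $7$ a unipotent element has one Jordan block.

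Now write $W=Y_1\otimes\dots\otimes Y_k$. We choose the coordinates of $g$ independently from one $\Aut(S)$-invariant distribution. If some $Y_i$ is good, use its distribution and Lemma \ref{l:eigen}(i). Suppose that none is good. If $S\in\ca L$, use the distribution from Lemma \ref{l:L}. This works at once if only one $Y_i$ is nontrivial. In general the function $\alpha\mapsto\E c_\alpha(g)$ on $W$ is the convolution of the corresponding functions for the $Y_i$. So with two nontrivial factors it is at most $1/4$, by the Cauchy--Schwarz inequality.

Finally suppose that two of the $Y_i$ are exceptional. Choose each coordinate to have one of two fixed odd prime orders, with equal probability. On the product of these two factors all $c_\alpha$ are at most $1/3$. They are at most $1/9$ when the two orders differ. Hence $\E c(g)\le2/9$.
\end{proof}

For the rest of the section, $H\le\GL(V)$ is a counterexample to Theorem \ref{t:linear}. In particular $c(g)>1/4$ for all $g\in H$.

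\begin{lemma}\label{l:nonab}
Every minimal normal subgroup of $H$ is abelian.
\end{lemma}

\begin{proof}
Let $N=S^k$ be a non-abelian one. By Clifford's theorem and Proposition \ref{p:power}, its irreducible summands are exceptional, and $S\cong\PSL_2(q)$. An element stabilizing a homogeneous component $W\otimes U$ acts on it as $a\otimes b$ with $a\in\SO(W)$.

Suppose that there is more than one component. By \cite{FKS}, some $g\in H$ permutes them as a derangement whose order is a power of a prime $r$. Cycles of length at least $4$ have $c\le1/4$, so $r\le3$.

Every coset of $S$ in $\Aut(S)$ contains an element $\beta$ with $\beta^3\ne1$, by Lemma \ref{l:kegel}. It also contains one with $\beta^4\ne1$. In the coset of a field automorphism $\phi$, take $\phi y$ with $y\in\PSL_2(q)$ of order $3$ and fixed by $\phi$. In any other coset take \eqref{e:torus} with $\lambda$ a generator of $\F_q^\times$. This has order $e(q^{1/e}-1)$, which divides $4$ only for the outer cosets of $S_5$ and $M_{10}$. These contain elements of orders $6$ and $8$ respectively.

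Multiplying $g$ by an element of $N$, we arrange that its cycle products $\beta$ on the simple factors satisfy $\beta^4\ne1$ if $r=2$, and $\beta^3\neq1$ if $r=3$. Consider a cycle of $r$ components, and write $g^r=a\otimes b$ on one of them. Then $a$ induces $\beta$ or $\beta^r$ on $S$. So $a^2\ne1$ if $r=2$, and $a\ne1$ if $r=3$. By Lemma \ref{l:eigen}, on this cycle $c(g)\le1/6$ or $c(g)\le2/9$. This is a contradiction.

Hence $V=W\otimes U$ and $N=S$. Suppose that $C_H(S)\ne1$. This normal subgroup is completely reducible with no fixed vector, so it has an element $h$ with $c(h)\le1/2$ by \cite{IKMM}. Let $u,v\in S$ have distinct odd prime orders, with characteristic polynomials $P_u,P_v$ on $W$. As $W$ is cyclic and self-dual for $u$, we have $\dim C_V(uh)=\dim\ker P_u(h|_U)$, and likewise for $v$. Since $\gcd(P_u,P_v)=X-1$, we get $c(uh)+c(vh)\le(1+c(h))/3\le1/2$, a contradiction.

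So $C_H(S)=1$, and $H$ embeds in $N_{\SO(W)}(S)$. Thus $|H:S|\le2$ and $\dim U=1$. As $H$ is a counterexample, it contains some $\lambda a$ with $a\in\SO(W)$ and $1\neq\lambda\in K^\times$. For each $s\in S$ the element $\lambda as$ has a fixed vector, so $as$ has eigenvalues $1,\lambda,\lambda^{-1}$. Therefore $a(s-1)$ has trace zero for all $s$. This is impossible, because the elements $s-1$ span $\operatorname{End}(W)$.
\end{proof}

\subsection{Abelian normal subgroups}

Let $R\ne1$ be an elementary abelian normal $r$-subgroup of $H$. Then $r\neq p$. The mean of $c$ on $R$ is $1/r$, so $r\le3$. Put $\bar H=H/C_H(R)$, and write the dual group $R^*$ additively. The weights of $R$ on $V$ form an $\bar H$-orbit $X$ spanning $R^*$.

If $\chi\in X$ lies in a cycle of $g$ of length $l$, set $w(g,\chi)=1/l$ if the members of the cycle sum to zero, and $w(g,\chi)=1/(rl)$ otherwise. For $y\in R$, the elements $(gy)^l$ and $g^l$ differ on the $\chi$-weight space by a scalar, namely the value of that sum at $y$. Averaging over $y$ and using Lemma \ref{l:eigen}(ii), we obtain
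\begin{equation}\label{e:w}
\frac1{|X|}\sum_{\chi\in X}w(g,\chi)>\frac14\qquad\text{for all }g\in\bar H.
\end{equation}
Let $Y$ be the set of subgroups $\gen\chi$ with $\chi\in X$. If $\gen\chi$ lies in a cycle of length $1$, $2$ or $k\ge3$ on $Y$, then $w(g,\chi)$ is at most $1/2$, $1/4$ or $1/k$ respectively. We draw two conclusions.
\begin{itemize}
\item[(A)] Neither $\bar H$, nor the group that it induces on a system of blocks in $Y$, has a non-abelian minimal normal subgroup. This follows from \eqref{e:w} and Lemma \ref{l:perm}(i).
\item[(B)] If every cycle of $g$ on $Y$ has length divisible by $3$, then
\begin{equation}\label{e:bad}
\chi^g+\chi^{g^{-1}}+\chi=0
\end{equation}
for more than half of the $\chi\in X$. Indeed $w=1/3$ when \eqref{e:bad} holds, and $w\le1/6$ otherwise.
\end{itemize}

\begin{lemma}\label{l:four}
Every minimal normal subgroup $R$ of $H$ has order $4$.
\end{lemma}

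\begin{proof}
If $R$ were cyclic, a generator would have $c=0$. So $|Y|>1$, and $\bar H$ induces a primitive group $P$ on some system of at least two blocks in $Y$. By (A), $P$ is affine. By \eqref{e:w}, its nontrivial translations have order $3$. Let $g\in\bar H$ induce one of them.

Suppose that the kernel of $\bar H\to P$ contains a minimal normal subgroup $M$ of $\bar H$. By (A) it is an elementary abelian $s$-group. As $R^*$ is irreducible, $s\ne r$ and $C_{R^*}(M)=0$. Applying (B) to the elements of $gM$, we find $\chi$ such that the set $M_0$ of $m\in M$ for which $gm$ satisfies \eqref{e:bad} has $|M_0|>|M|/2$.

Decompose $R^*\otimes\overline{\F}_r$ under $M$, and use a subscript $\lambda$ for the component at the character $\lambda$. Put $a=\chi^g$, $b=\chi^{g^{-1}}$ and $\lambda'(m)=\lambda(gm^{-1}g^{-1})$. Then
\begin{equation}\label{e:tri}
\lambda(m)a_\lambda+\lambda'(m)b_\lambda+\chi_\lambda=0\qquad(m\in M_0).
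\end{equation}
Let $\chi_\lambda\ne0$. Applying a linear functional gives a scalar equation $\alpha\lambda(m)+\beta\lambda'(m)=1$. This has at most $|M|/s$ solutions unless $\alpha\beta\neq0$ and $\lambda'=\lambda^j$ with $j\not\equiv0,1\pmod s$. In that case let $Z$ be the set of $s$th roots of unity $z$ with $\alpha z+\beta z^j=1$. If $z,z\zeta\in Z$ with $\zeta\ne1$, then subtracting the two equations shows that $\zeta$ determines $z^{j-1}$, and hence $z$. So $|Z|(|Z|-1)\le s-1$. Since $|Z|>s/2$, we have $s=3$, $r=2$, $|Z|=2$ and $\lambda'=\lambda^{-1}$.

Two independent characters in the support of $\chi$ would give $|M_0|\le\frac49|M|$. So the support is $\{\lambda,\lambda^{-1}\}$, and \eqref{e:tri} holds for two values $z_1,z_2$ of $\lambda(m)$. Solving, we get $a_\lambda=(z_1+z_2)^{-1}\chi_\lambda$, and $z_1+z_2$ is a cube root of unity. The vector $a$ is defined over $\F_2$ and has support of size two. Hence $\chi^g\in\chi^M$. This is absurd, as $g$ moves every block and $M$ fixes every block.

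Therefore $\bar H=P$, and $r=2$ because $O_r(\bar H)=1$. The translation group, of order $3^k$ say, is semiregular on $X$. So the support of each $\chi$ includes $k$ independent characters of this group. A translation satisfying \eqref{e:bad} lies in none of their kernels, so there are at most $2^k$ such translations. By (B), $2^k>(3^k-1)/2$. Thus $k=1$, $\bar H\le S_3$ and $|R|=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
Let $N\cong2^2$ be a minimal normal subgroup of our counterexample $H$, and put $C=C_H(N)$. If $C=N$ then $H$ is $A_4$ or $S_4$, and $\dim V=3$. Since a $4$-cycle must fix a nonzero vector, $V$ is the rotation module, which is excluded. So there is a chief factor $R/N$ of $H$ with $R\le C$. For $g\in C$, the mean of $c$ on $gN$ is $\frac12c(g^2)$. Hence
\begin{equation}\label{e:sq}
c(g^2)>1/2\qquad\text{for all }g\in C.
\end{equation}

If $|R/N|$ were odd, then $H$ would have a minimal normal subgroup of odd order. Suppose that $R/N$ is non-abelian. Then $R'$ is a central product of quasisimple groups. Each is generated by two conjugates of an element of odd order \cite[Theorem 1.8]{GM2}. Such an element has all $c_\alpha\le1/2$ on each nontrivial irreducible module. By Lemma \ref{l:eigen}(i), the product of these elements contradicts \eqref{e:sq}. So $R/N$ is a $2$-group. The involutions of $N$ have $c=1/3$, so by \eqref{e:sq} the group $R$ is elementary abelian.

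We use the notation $\bar H$, $X$ for this $R$. Suppose that $C$ centralizes $R$. Then $\bar H\le S_3$, and $|X|$ is $3$ or $6$. If $|X|=3$, the weights are independent since $|R|\ge8$, contrary to (B). If $|X|=6$, an involution of $\bar H$ violates \eqref{e:w}. So the image of $C$ contains a minimal normal subgroup $M$ of $\bar H$. It is abelian by (A).

If $|M|$ is odd, then $R=N\times[R,M]$. The second factor is minimal normal in $H$, so it has order $4$, and $|M|=3$. Each $\chi\in X$ is nontrivial on both factors. So a generator of $M$ moves every $\chi$ and never satisfies \eqref{e:bad}, contrary to (B).

Thus $M$ is a $2$-group, and it centralizes both $N$ and $R/N$. Put $U=(R/N)^*$, and identify $m\in M$ with the linear map $N^*\to U$ sending $\chi|_N$ to $\chi^m-\chi$. An injective $m$ would violate \eqref{e:w}, so each $m\neq1$ has rank one. All three possible kernels occur. Two maps with different kernels have the same image, since their sum is not injective. So all have the same image, and irreducibility gives $U=\{0,\upsilon\}$. Now $X+\upsilon=X$, and $\chi$ and $\chi+\upsilon$ cannot both satisfy \eqref{e:bad}. An element inducing an automorphism of order $3$ on $N$ therefore contradicts (B).
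\end{proof}

\begin{remark}
Even in large dimension, the constant $1/4$ cannot be replaced by one below $1/6$. (The examples in \cite{GM} give $1/9$.) Let $R$ be the Heisenberg group of order $4^{2m+1}$ over $\F_4$. Let $H=R{:}3$, where a generator acts without fixed points by $(x,y,z)\mapsto(\omega x,\omega y,\omega^2z)$. Inducing a nonlinear irreducible character of $R$ gives an irreducible character of degree $3\cdot4^m$ which vanishes off $Z(R)$. Elements outside $R$ and involutions in $Z(R)$ have $c=1/3$. Other involutions have $c=1/2$, and elements of order $4$ have $c=1/6$.
\end{remark}

\section{Quasisimple groups: eigenspaces}\label{s:quasi}

Theorem \ref{t:quasi} follows from the two propositions below, since we may ignore finitely many groups. Fix $\eps>0$. The thresholds depend on $\eps$, and in Proposition \ref{p:smallrank} on the rank, but not on $K$.

\begin{proposition}\label{p:bigrank}
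Let $L$ be quasisimple, with $L/Z(L)$ alternating of large degree or classical of large dimension. Then some $g\in L$ has $c_\alpha(g)\le\eps$ for all $\alpha$, on every nontrivial irreducible $KL$-module $V$.
\end{proposition}

\begin{proof}
We may take $L$ to be $2.A_m$, or a special linear, special unitary, symplectic or spin group of dimension $m$. We consider decompositions $A\perp B\perp\cdots$ of the natural set or module. These are partitions, direct sums, or orthogonal sums of nondegenerate subspaces, as appropriate; the dimension of a set means its size. For $\dim A\ge8$, let $L(A)$ be the quasisimple subgroup of the same kind supported on $A$. Then
\begin{equation}\label{e:gen}
\gen{L(A\perp B),\,L(A\perp B')}=L(A\perp B\perp B').
\end{equation}
For classical groups this holds because the left side contains the unipotent radicals of two opposite parabolic subgroups, one stabilizing a singular point of $A$.

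Fix three large primes, and let $\ell$ be one of them that differs from $p$ and from the characteristic of $L$. Choose a decomposition $A_1\perp\dots\perp A_\ell\perp B$ of the whole space, with the $A_i$ isometric and $8\le\dim B<2\ell+8$. Put $X=L(A_1)\cdots L(A_\ell)$.

\emph{Step 1: $c(X)\to0$ as $m\to\infty$.} Fix $i$, and let $Y$ be the product of the $L(A_j)$ with $j\ne i$. Write $A_i=A_0\perp B_1\perp\dots\perp B_{k-1}$, where $\dim A_0\ge8$, each $B_j$ is isometric to $B_k:=B$, and $k\to\infty$. Put $Y_j=Y\cdot L(A_0\perp B_1\perp\dots\perp B_j)$. By \eqref{e:gen} and Witt's lemma, $Y_{j+1}$ is generated by two conjugates of $Y_j$, both containing $Y_{j-1}$. Hence
\[
c(Y_j)-c(Y_{j+1})\le c(Y_{j-1})-c(Y_j).
\]
The $k$ differences sum to at most $1$, and $Y_{k-1}=X$. So $c(X)-c(Y_k)\le1/k$. Thus $L(A_i\perp B)$ centralizes a subspace of $C_V(X)$ of codimension at most $(\dim V)/k$. These $\ell$ groups generate $L$, and so $c(X)\le\ell/k$.

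\emph{Step 2.} Let $g$ have order $\ell$, permute the $A_i$ cyclically, and act trivially on $B$. It lies in a subgroup inducing all even permutations of the $A_i$, and is conjugate to $g^a$ for each nonzero square $a$ modulo $\ell$. So $c_\alpha(g)\le2/(\ell-1)$ for $\alpha\ne1$.

An element of $L(A_1)$ constructed in the same way has at least $|L(A_1)|^{1/2}$ conjugates when $m$ is large. Liebeck and Shalev \cite{LSh} showed that a simple group $S$ is a product of $O(\log|S|/\log|C|)$ copies of any nontrivial class $C$. Since simple groups are $2$-generated, $L(A_1)$ is generated by $b$ conjugates of this element, with $b$ an absolute constant. Let $y$ be one of them, and put
\[
E=\gen{y,y^g,\dots,y^{g^{\ell-1}}},\qquad h=yy^g\cdots y^{g^{\ell-1}}.
\]
The groups $E$ and $\gen{g,h}$ are elementary abelian. Also $h\in[E,g]$, so the $\ell$ elements $gh^i$ are conjugate to $g$. A nontrivial character of $\gen{g,h}$ is trivial on at most one of them. Hence $c(g)\le c(\gen{g,h})+1/\ell$.

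Similarly the elements $\prod_i(y^{g^i})^{a_i}$, with all $a_i$ nonzero squares, are conjugate to $h$. A nontrivial character of $E$ is trivial on at most a proportion $2/(\ell-1)$ of them. Hence $c(h)\le c(E)+2/(\ell-1)$.

It follows that $E$ centralizes a subspace of $C_V(g)$ of codimension at most $3\dim V/(\ell-1)$. The $b$ groups $E$ generate $X$, so $c(g)\le c(X)+3b/(\ell-1)$. Take $\ell$ large, and then $m$ large.
\end{proof}

\begin{proposition}\label{p:smallrank}
Let $L$ be a simply connected group of Lie type of bounded rank and large order.
\begin{itemize}
\item[(i)] If $p$ is not the characteristic of $L$, then some $g\in L$ has $c_\alpha(g)\le\eps$ for all $\alpha$, on every nontrivial irreducible $KL$-module $V$.
\item[(ii)] If $p$ is the characteristic of $L$, then each irreducible $KL$-module $V$ of large dimension admits such an element.
\end{itemize}
\end{proposition}

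\begin{proof}
Write $L=\bG^F$. Let $Z$ be a maximally split torus with character lattice $\Lambda$ and Weyl group $W$, and let $UZ^F$ be a Borel subgroup of $L$. The map $F$ acts on $\Lambda$ as $q$ times an isometry, where $q\to\infty$. The characters trivial on $Z^F$ form the sublattice $(F-1)\Lambda$, and $|(F-1)\eta|\ge(q-1)|\eta|$. Fix a large integer $b$.

(i) The order of each root as a character of $Z^F$ tends to infinity. So some $g\in Z^F$ has all root values of order greater than $b$. For $1\le j\le b$ we then have $C_U(g^j)=1$, so $g^j$ fixes no nontrivial irreducible character of $U$. Thus $g$ permutes the nontrivial homogeneous components of $V|_U$ in cycles of length greater than $b$. In particular $\dim V>b$. If $C_V(U)\ne0$, then $V$ is a quotient of a module induced from a linear character of $UZ^F$, and so $\dim C_V(U)\le|W|$. Hence $c_\alpha(g)\le(|W|+1)/b$.

(ii) By Steinberg's theorems \cite[\S13]{St}, $V$ is the restriction of an irreducible $\bG$-module whose weights have length $O(q)$. This module is $\bigotimes_iV_i^{(p^i)}$ with the $V_i$ restricted. Let $\pi(V)$ be the largest dimension of a weight space, divided by $\dim V$. Tensoring with a further module cannot increase $\pi$. We claim that $\pi(V)\to0$ as $\dim V\to\infty$.

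Suppose first that $V$ is restricted. It is generated from a highest weight vector by the $N$ negative root vectors of the Lie algebra. Its graded module for the Poincar\'e--Birkhoff--Witt filtration is therefore a quotient of a polynomial ring in $N$ variables. So it has a basis of monomials which is closed under taking divisors. Of two distinct monomials of the same weight, neither divides the other. Dividing by powers of the $i$th variable, we see that at most $(\dim V)/b$ basis monomials of a given weight have $i$th exponent at least $b$. Thus $\pi(V)\le N/b+b^N/\dim V$ for every $b$, as required.

In general we may therefore assume that all $\dim V_i\le D$ for some fixed $D$, and that many $V_i$ are nontrivial. The weights $\mu_i$ of the $V_i$ are then bounded. Choose $k$ nontrivial factors, with indices so far apart that $\sum p^i\mu_i$ determines the $\mu_i$. Then $\pi(V)\le(1-1/D)^k$, and the claim follows.

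Now take $g\in Z^F$ uniformly at random. Then $\E\sum_\alpha c_\alpha(g)^2$ is the probability that $\mu(g)=\nu(g)$, for independent weights $\mu,\nu$ of $V$ chosen according to multiplicity. If $\mu-\nu$ has order $j\le b$ on $Z^F$, then $j(\mu-\nu)=(F-1)\eta$ with $|\eta|=O(b)$. This leaves at most $C_b$ possibilities for $\mu-\nu$, with $C_b$ independent of $q$. The probability is thus at most $1/b+C_b\pi(V)$, which can be made less than $\eps^2$.
\end{proof}

\begin{corollary}\label{c:cycles}
A sufficiently large non-abelian simple group has an element with at most $\eps|\Delta|$ cycles on every finite set $\Delta$ on which the group acts without fixed points.
\end{corollary}

\begin{proof}
Apply Propositions \ref{p:bigrank} and \ref{p:smallrank}(i) to $\mathbb C\Delta$. There is one trivial summand for each orbit, and the orbits are large.
\end{proof}

\section{Alternating groups}\label{s:alt}

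\begin{lemma}
Theorem \ref{t:eps} holds for $T=A_m$.
\end{lemma}

\begin{proof}
Let $M\in\ca A(T)$, and note that $|C_T(g)|\le m^{\cyc(g)}$, with cycles counted on the $m$ letters. If $M$ is intransitive, take the square of a permutation whose two cycles are the orbits of $M$. It fixes at most $16$ subsets, whereas $n\ge m$. If $M$ is imprimitive, it contains the square of an $m$-cycle. This has $\fp\le m^2$, whereas $n\ge2^{m/2}$.

If $M$ is primitive, then $|M|\le4^m$ by \cite{PS}, so $n=m^{(1-o(1))m}$. It suffices to find $g\in M$ with $\cyc(g)=o(m)$. If $M$ is affine, take the square of a Singer cycle. Otherwise $M$ has socle $S^t$, and is almost simple, or is a full product action or diagonal subgroup \cite[Appendix]{AS}. A simple factor $S$ fixes no letter, so Corollary \ref{c:cycles} applies if $S$ is large. If $S$ is bounded, then $t$ is large. An element permuting the factors by a cycle of large prime length $\ell<t$ then fixes at most $5^{1-\ell}m$ letters, and its other cycles have length $\ell$.
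\end{proof}

\section{Classical groups: large rank}\label{s:class}

Let $T$ be classical over $\F_q$, with natural module $V$ of dimension $d\to\infty$, and let $M\in\ca A(T)$. We identify elements with suitable lifts to $\GL(V)$.

\begin{lemma}\label{l:subspace}
Theorem \ref{t:eps} holds if $M\in\ca C_1$, or if $T=\Sp_d(q)$ with $q$ even and $M=\mathrm O_d^\pm(q)$.
\end{lemma}

\begin{proof}
If $M$ is parabolic, a regular unipotent element has exactly one fixed point \cite[Lemma 6.3]{GGL}. Otherwise $M$ contains a semisimple element $g$ with boundedly many composition factors on $V$. To obtain one, take in each large classical factor of $M$ an irreducible element of the special linear group of a maximal totally singular subspace.

Such a $g$ has $q^{O(k)}$ invariant subspaces of dimension or codimension $k$. Indeed, only homogeneous components with constituents of dimension at most $k$ allow a choice. Each of these is a space of bounded dimension over a field of order at most $q^{2k}$. Suppose that $M$ stabilizes a subspace, or a complementary pair, with smaller dimension $k\le d/2$. Then $\fp(g)\le q^{O(k)}$ and $n\ge q^{kd/3}$. In the symplectic case, the $g$-invariant quadratic forms with the given polarization number at most $|C_V(g)|=q^{O(1)}$, and $n\ge q^d/4$.
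\end{proof}

\begin{lemma}
Theorem \ref{t:eps} holds for the remaining $M\in\ca A(T)$.
\end{lemma}

\begin{proof}
By \cite[Chapter 4]{KL} and \cite{Lie}, we have $n\ge q^{d^2/5}$. If $g$ has all $c_\alpha\le\eps$ on $\overline V=V\otimes\overline{\F}_q$, then its centralizer algebra has dimension at most $\eps d^2$. In that case $|C_T(g)|\le q^{2\eps d^2}$. So it suffices to find such a $g\in M$ for each $\eps>0$.

In classes $\ca C_5$, $\ca C_8$ and $\ca S$ we use Theorem \ref{t:quasi}. In class $\ca C_6$, some element has centralizer algebra of dimension at most $d+2$ \cite[\S8.6]{GGL}, which is also enough.

In the other classes, $\overline V$ is a direct sum or a tensor product of $t$ natural modules, possibly twisted or dualized, for the classical factors of $M$. If one of these modules has large dimension, use Proposition \ref{p:bigrank}. Apply it to every factor in the case of a sum, and to the largest factor in the case of a product. Otherwise $t\to\infty$, and some $g\in M$ permutes the $t$ modules by a cycle of prime length $\ell=(1-o(1))t$. (In class $\ca C_3$, $t$ is prime and $g$ induces a field automorphism.) For a direct sum, $c_\alpha(g)\le(1+t-\ell)/t$. For a tensor product, we may take $g$ of order $\ell$ permuting a basis of pure tensors, and then $c_\alpha(g)\le1/\ell+2^{1-\ell}$.
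\end{proof}

This proves Theorem \ref{t:eps}. Taking $\eps=1/4$ reduces Theorem \ref{t:simple} to bounded rank.

\section{Groups of Lie type: bounded rank}\label{s:bounded}

Let $T=(\bG^F)'$, where $\bG$ is a simple adjoint algebraic group of rank $r$ and Coxeter number $h$ in characteristic $p$. Thus $\dim\bG=r(h+1)$. We normalize $q$ so that $|\bG^F|\sim q^{\dim\bG}$. We fix the root system and let $q\to\infty$; implied constants may depend on the root system. Let $M\in\ca A(T)$ and $n=|T:M|$.

We use the subgroup structure theorems of Aschbacher and of Liebeck and Seitz \cite{Asch,LSe}. These are recalled, with the supplements for graph automorphisms, in \cite[Theorem 6.2 and \S\S8--9]{GGL}. An unbounded member of class $\ca S$ is of Lie type in characteristic $p$. It acts on a restricted module or on a twisted tensor product of such modules \cite{Sch}. So one of the following holds.
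\begin{itemize}
\item[(1)] $M$ is parabolic.
\item[(2)] $M=N_T(X)$ for an $F$-stable connected reductive subgroup $1<X<\bG$. Either $X$ has maximal rank, or it is semisimple with finite centralizer. The index $|N_\bG(X):X|$ and the weights of $X$ on $\Lie(\bG)$ are bounded.
\item[(3)] $M=T\cap\bG^{F_0}$, where $F=F_0^b$ with $b$ prime.
\item[(4)] $|M|$ is bounded, and $M$ is not as in (3).
\end{itemize}
Case (1) is dealt with as in Lemma \ref{l:subspace}. For $\bG=A_1$ the subgroups in (3) and (4) are special, so in those two cases we assume that $\bG\ne A_1$.

\subsection{Reductive subgroups}

Let $Z$ be an $F$-stable maximal torus of $X$, and put $\delta(X)=\dim C_\bG(Z)-\dim Z$.

\begin{lemma}\label{l:cox}
Let $X$ be semisimple with finite centralizer, and let $h_0$ be the least Coxeter number of a simple factor. Then $(h_0+1)\delta(X)\le\dim\bG-\dim X$. The inequality is strict if some weight of $Z$ on $\Lie(\bG)$ is not a rational multiple of a root of $X$.
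\end{lemma}

\begin{proof}
Put $L=C_\bG(Z)$. For a root $\beta$ of $X$, let $Q_\beta$ be generated by the root subgroups of $\bG$ whose roots restrict on $Z$ to positive multiples of $\beta$. This unipotent group is normalized by $L$, and contains the root subgroup $U_\beta$ of $X$. Write $\dim Q_\beta=1+e_\beta$. The numbers $e_\beta$ are constant on orbits of the Weyl group of $X$.

Let $1\ne u\in U_\beta$. Since $Z$ is central in $L$ and transitive on $U_\beta\setminus\{1\}$, we have $C_L(U_\beta)=C_L(u)$. This has codimension at most $1+e_\beta$ in $L$. The intersection of these centralizers over the set $\Pi$ of simple roots centralizes a Borel subgroup of $X$. It therefore centralizes $X$, and is finite. So $\delta(X)\le\sum_{\beta\in\Pi}e_\beta$.

In an irreducible root system, the number of roots of a given length is the Coxeter number times the number of simple roots of that length. Hence
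\[
\dim\bG-\dim X\ge\delta(X)+\sum_\beta e_\beta\ge\delta(X)+h_0\sum_{\beta\in\Pi}e_\beta\ge(h_0+1)\delta(X).
\]
A weight as in the statement makes the first inequality strict.
\end{proof}

\begin{lemma}
Theorem \ref{t:simple} holds in case (2).
\end{lemma}

\begin{proof}
Let $k=|N_\bG(X):X|$. As in Proposition \ref{p:smallrank}, we can choose $g\in Z\cap T$ so that no nonzero weight of $Z$ on $\Lie(\bG)$ is trivial on $g^k$. Then $C_\bG(g^k)^\circ=C_\bG(Z)$. The $\bG$-class of $g^k$ meets $X$ in boundedly many $X$-classes, each of dimension at most $\dim X-\dim Z$. Also $g^y\in M$ implies $(g^k)^y\in X$. Therefore
\[
\fp(g)\le\frac{|C_T(g^k)|\,|(g^k)^T\cap X|}{|M|}\ll q^{\delta(X)}.
\]
So it suffices to show that
\begin{equation}\label{e:goal}
4\delta(X)<\dim\bG-\dim X.
\end{equation}
This is clear if $X$ has maximal rank. By Lemma \ref{l:cox}, we may assume that $X$ has a factor $A_1$ or $A_2$.

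Let $\bG$ be classical; this includes $T={}^3D_4(q)$. There are three possibilities for $X$.

First, $X$ may be the connected stabilizer of an orthogonal sum of $t\ge2$ spaces of odd dimensions $d_i$. Then $\delta(X)=\binom t2$, and $\dim\bG-\dim X=\sum_{i<j}d_id_j\ge7\binom t2$.

Secondly, $Z$ may have distinct weights on the natural module. This covers the other geometric classes, the irreducible groups $A_1^t$, and the groups $A_2^t$ acting through symmetric powers. Here $\delta(X)=r-\dim Z$. Each factor of $X$ has Coxeter number at most $h$, and the factor $A_1$ or $A_2$ has Coxeter number less than $h$. So $\dim\bG-\dim X>(h+1)\delta(X)\ge4\delta(X)$.

Thirdly, $X=A_2^t$ may be irreducible, with a tensor factor of highest weight $(a,b)$ where $ab\ne0$. Two extremal weights, not negatives of each other, then differ by a multiple of $a\alpha_1+(a+b)\alpha_2$. Their difference is a weight on $\Lie(\bG)$, and the strict form of Lemma \ref{l:cox} gives \eqref{e:goal}.

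Now let $\bG$ be exceptional. For $A_2G_2<E_6$, the quotient $\Lie(\bG)/\Lie(X)$ has the weights of a tensor product of dimension $8\cdot7$, so $\delta(X)=2$. In the other cases \cite[\S6.4]{GGL} provides a unipotent $u\in M$ with $|C_T(u)|\ll q^e$, where $e$ is as follows.
\[
\begin{array}{c|l}
\bG&X\ (e)\\\hline
E_8&A_1G_2G_2\ (36),\quad A_1A_2\ (52),\quad A_1\ (40)\\
E_7&A_1F_4\ (13),\quad A_1G_2\ (20),\quad A_1A_1\ (21),\quad A_2\ (27),\quad A_1\ (9)\\
E_6&A_2\ (16)\\
F_4&A_1G_2\ (8),\quad A_1\ (4)\\
G_2&A_1\ (2)
\end{array}
\]
In each case $4e<\dim\bG-\dim X$, and \eqref{e:fix} finishes the proof.
\end{proof}

\subsection{Subfield and twisted subgroups}

\begin{lemma}
Theorem \ref{t:simple} holds in case (3).
\end{lemma}

\begin{proof}
Write $q=q_0^b$, so that $q/q_0\to\infty$. A regular unipotent element $u\in M$ has $\fp(u)\ll(q/q_0)^r$ by \eqref{e:fix}, whereas $n\gg(q/q_0)^{r(h+1)}$. This suffices unless $\bG=A_2$.

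For $\bG=A_2$, put $n_0=|\bG^F:\bG^{F_0}|$. The order formulas give $n_0\ge(q/q_0)^8$, since
\[
(1-q^{-2})(1-q^{-3})\ge(1-q_0^{-4})(1-q_0^{-6})\ge(1-q_0^{-2})(1+q_0^{-3}).
\]
The regular unipotent elements form a single class in each of $\bG^F$ and $\bG^{F_0}$, with centralizers of orders $q^2$ and $q_0^2$. So $u$ fixes $(q/q_0)^2\le n_0^{1/4}$ cosets of $\bG^{F_0}$. We are done if $T$ is transitive on these cosets.

Otherwise $|\bG^F:T|=3$, $M=\bG^{F_0}$ and $n=n_0/3$. Consideration of determinants shows that $b\le3$, so $q_0\to\infty$. Choose a semisimple $g\in M$ whose centralizer in $\bG$ is a maximal torus. Then $g^T\cap M=g^M$, and $\fp(g)\sim\frac13(q/q_0)^2$. On the other hand $n^{1/4}\sim3^{-1/4}(q/q_0)^2$.
\end{proof}

\subsection{Subgroups of bounded order}

\begin{lemma}\label{l:char0}
Let $\bG$ be classical, other than $A_1$ and $A_2$, or of type $E_7$ or $E_8$. Let $S<\bG$ be a finite non-abelian simple group with finite centralizer, and let $p$ be large in terms of $|S|$ and $r$. Then $\dim C_\bG(g)<\frac14\dim\bG$ for some $g\in S$.
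\end{lemma}

\begin{proof}
We compute $c$ on $A=\Lie(\bG)$, so that $c(g)=\dim C_\bG(g)/\dim\bG$. The module $A$ has an ordinary character $\psi$ with no trivial constituent. Suppose that $c(g)\ge1/4$ for all $g\in S$.

We first record some values of $\psi$. Let $x$ have order $2$ and $y$ order $3$. In the classical case let $d$ be the natural dimension, and let $\tau\in\mathbb Z$ be the character value of a lift of $x$. For $\PGL_d$ we take an involutory lift, and then $\psi(x)=\tau^2-1$ and $\psi(y)\ge-1$. For orthogonal groups $\psi(x)=(\tau^2-d)/2$ if the lift is an involution, and $\psi(x)=d/2$ otherwise. For symplectic groups $\psi(x)$ is $(\tau^2+d)/2$ or $-d/2$. In these last two types $\psi(x)\ge-r$ and $\psi(y)\ge0$. In $E_7$ the centralizers of $x$ and $y$ have dimensions at least $63$ and $43$. In $E_8$ the first has dimension $120$ or $136$, and the second at least $80$. It follows that
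\begin{itemize}
\item[(a)] $c(x)+c(y)>3/4$ in all cases (for $C_2$, both centralizers have dimension at least $4$);
\item[(b)] $\psi(x)=0$ only if $\bG=\PGL_d$ with $d$ odd, or $\bG$ is orthogonal, $x$ lifts to an involution and $d=\tau^2\geq 9$.
\end{itemize}

By (a) and Lemma \ref{l:scott}, $S$ is not generated by two elements of orders $2$ and $3$. By \cite{LM,Mil,Pel,PT1,PT2,Wol}, it is therefore an orthogonal group of dimension at least $7$, or one of
\begin{gather*}
A_6,\ A_7,\ M_{11},\ \PSU_3(3),\ \PSU_3(5),\\
A_8,\ M_{22},\ M_{23},\ McL,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_5(2),\ {}^2B_2(2^a),\ \PSp_4(2^a),\ \PSp_4(3^a).
\end{gather*}

For the first row we use \cite{atlas}. An element of order $11$ in $M_{11}$, or of order $7$ in $A_7$, $\PSU_3(3)$ or $\PSU_3(5)$, has $c<1/4$ on every nontrivial irreducible module. An element of order $5$ in $A_6$ has $c\le1/4$, with equality only in dimension $8$. So for $A_6$ all constituents have dimension $8$, whence $\psi(x)=0$ and $\psi(y)=-\dim A/8$. This forces $\bG=A_2$, which is excluded.

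The orthogonal groups and the groups in the second row lie in $\ca F$; note that $M_{22}$ is a subgroup of $M_{23}$ and $McL$. Let $E\rtimes\gen u$ be the Frobenius subgroup. By Lemma \ref{l:scott}, $c(x)\le1/2$ for all $1\neq x\in E$. So equality holds throughout \eqref{e:frob} for $\alpha=1$. Hence $|E|\in\{8,16\}$, the character $\psi$ vanishes on $E\setminus\{1\}$, and $u$ centralizes $C_A(E)$.

By (b), $E$ lifts to an isomorphic $u$-invariant group acting on the natural module. Then $u$ moves each weight space $V_\lambda$ with $\lambda\neq1$. In the linear case $u$ acts nontrivially on $\bigoplus\mathfrak{gl}(V_\lambda)$ modulo scalars, a contradiction. In the orthogonal case $C_A(E)=\bigoplus\mathfrak{so}(V_\lambda)$, so $\dim V_\lambda\le1$ for $\lambda\ne1$. Therefore $d-|E|\le\tau\le\sqrt d$. This gives $d=9$, or $d=|E|=16$. So $\dim A$ is $36$ or $120$ respectively. But $|E|$ must divide $\dim A$, a final contradiction.
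\end{proof}

\begin{lemma}
Theorem \ref{t:simple} holds in case (4).
\end{lemma}

\begin{proof}
Suppose first that $\bG=A_2$, and put $k=|\bG^F:T|$. By \cite{BHR}, $M$ is $3^2{:}Q_8$, $3^2{:}\SL_2(3)$, $\PSL_2(7)$ or $A_6$, with $k=3$ in the first two cases. Take $g$ of order $4$, $4$, $7$ or $5$ respectively. Then $|C_T(g)|\sim q^2/k$, and $\pi=|g^T\cap M|/|M|$ is at most $3/4$, $1/4$, $1/7$ or $1/5$. By \eqref{e:fix},
\[
\fp(g)^4/n\sim\pi^4|M|/k^3\le27/32.
\]

Now let $h\ge4$. As $n\gg q^{\dim\bG}$, it suffices to find $g\in M$ with $\dim C_\bG(g)<\frac14\dim\bG$. Any regular element will do.

Suppose that $M$ is not almost simple. If $\bG$ is classical, then $M$ is of type $\mathrm O_1(p)\wr S_d$, or is the subgroup $[2^9]{:}\PSL_3(2)$ of $\mathrm{P\Omega}_8^+(p)$, or lies in $\ca C_6$. In the first two cases, a permutation matrix which is a cycle of odd length $d$ or $d-1$ is regular. In $\ca C_6$, the elements in \cite[\S8.6]{GGL} have distinct eigenvalues, except that $1$ occurs twice in the orthogonal case. So they are regular too. If $\bG$ is exceptional, then by \cite[\S6.6]{GGL} either $M$ has a regular element, or $\bG=E_8$ and $M$ has an element with centralizer $A_4A_4$.

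So let $M$ be almost simple with socle $S$. For $G_2$, $F_4$ and $E_6$ these subgroups are known. By \cite[\S6.7]{GGL} they contain elements with centralizers of dimension at most $2$, $10$ and $12$ respectively. In the other types it remains to check that $C_\bG(S)$ is finite and $p\to\infty$, so that Lemma \ref{l:char0} applies. For classical groups this follows from the definition of $\ca S$: the module is absolutely irreducible, and is not realized over a proper subfield.

Let $\bG$ be $E_7$ or $E_8$. Let $\Gamma=\bG\rtimes\gen\varphi$, where $\varphi$ is the $p$-power Frobenius map. We have $M=H\cap T$ for a maximal subgroup $H$ of an almost simple group. Let $\tilde H$ be the preimage of $H$ in $C_\Gamma(F)$. By maximality, an $\tilde H$-invariant subgroup of $\bG$ either contains $T$ or meets $T$ inside $M$. As $M$ is bounded, no proper closed subgroup of positive dimension is $\tilde H$-invariant if it is a centralizer or a parabolic. In particular $C_\bG(S)$ is finite.

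We use two results from \cite[\S2]{LMS}. A finite $\tilde H$-invariant subgroup is strongly reductive or lies in a proper $\tilde H$-invariant parabolic subgroup. Also, strongly reductive subgroups of bounded order fall into finitely many classes. So if $p$ is fixed, there are finitely many possibilities for $N=N_\Gamma(S)$ up to conjugacy.

The group $N$ is finite-by-cyclic and contains $\tilde H$. So its centre contains an element $F_0\in\bG\varphi^j$, with $j>0$ bounded in terms of $p$. Any $z\in\gen{F,F_0}\cap\bG$ is centralized by $\tilde H$. Then $C_\bG(z)$ is $\tilde H$-invariant, and so $z=1$. Hence $\gen{F,F_0}$ is generated by a single Frobenius map $F_1$. The group $\bG^{F_1}$ is bounded in terms of $p$, is $\tilde H$-invariant, and contains $M$. For large $q$ this gives $M=T\cap\bG^{F_1}$, which by maximality is case (3). Thus each $p$ occurs for only finitely many $q$, as required.
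\end{proof}

The proofs of Theorems \ref{t:simple} and \ref{t:main} are now complete.

\section{Proof of Corollary \ref{c:equality}}

If $f(G)=n^{1/3}$, then $G$ is affine by Theorem \ref{t:old}. So it is as in Theorem \ref{t:main}(i), and no largeness assumption is needed. Conversely these groups have $f(G)\ge n^{1/3}$, as noted at the start of Section \ref{s:affine}. Theorem \ref{t:old} then gives equality. \qed

\begin{thebibliography}{99}

\bibitem{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{AS} M. Aschbacher and L. Scott, Maximal subgroups of finite groups, {\it J. Algebra} {\bf 92} (1985), 44--80.

\bibitem{BHR} J.N. Bray, D.F. Holt and C.M. Roney-Dougal, {\it The maximal subgroups of the low-dimensional finite classical groups}, Cambridge Univ. Press, 2013.

\bibitem{Burk} R. Burkhardt, Die Zerlegungsmatrizen der Gruppen $\PSL(2,p^f)$, {\it J. Algebra} {\bf 40} (1976), 75--96.

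\bibitem{atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, {\it Atlas of finite groups}, Oxford Univ. Press, 1985.

\bibitem{FKS} B. Fein, W.M. Kantor and M. Schacher, Relative Brauer groups II, {\it J. Reine Angew. Math.} {\bf 328} (1981), 39--57.

\bibitem{GGL} D. Garzoni, R.M. Guralnick and M.W. Liebeck, On a conjecture of Peter Neumann on fixed points in permutation groups, arXiv:2602.03832.

\bibitem{GK} R.M. Guralnick and W.M. Kantor, Probabilistic generation of finite simple groups, {\it J. Algebra} {\bf 234} (2000), 743--792.

\bibitem{GM} R.M. Guralnick and G. Malle, Products of conjugacy classes and fixed point spaces, {\it J. Amer. Math. Soc.} {\bf 25} (2012), 77--121.

\bibitem{GM2} R.M. Guralnick and G. Malle, Characteristic polynomials and fixed spaces of semisimple elements, arXiv:1112.4555.

\bibitem{GMar} R.M. Guralnick and A. Mar\'oti, Average dimension of fixed point spaces with applications, {\it Adv. Math.} {\bf 226} (2011), 298--308.

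\bibitem{IKMM} I.M. Isaacs, T.M. Keller, U. Meierfrankenfeld and A. Moret\'o, Fixed point spaces, primitive character degrees and conjugacy class sizes, {\it Proc. Amer. Math. Soc.} {\bf 134} (2006), 3123--3130.

\bibitem{modatlas} C. Jansen, K. Lux, R. Parker and R. Wilson, {\it An atlas of Brauer characters}, Oxford Univ. Press, 1995.

\bibitem{Kegel} O.H. Kegel, Die Nilpotenz der $H_p$-Gruppen, {\it Math. Z.} {\bf 75} (1961), 373--376.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{Lie} M.W. Liebeck, On the orders of maximal subgroups of the finite classical groups, {\it Proc. London Math. Soc.} {\bf 50} (1985), 426--446.

\bibitem{LMS} M.W. Liebeck, B.M.S. Martin and A. Shalev, On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function, {\it Duke Math. J.} {\bf 128} (2005), 541--557.

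\bibitem{LSe} M.W. Liebeck and G.M. Seitz, A survey of maximal subgroups of exceptional groups of Lie type, in {\it Groups, combinatorics and geometry (Durham, 2001)}, World Scientific, 2003, 139--146.

\bibitem{LSh} M.W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, {\it Ann. of Math.} {\bf 154} (2001), 383--406.

\bibitem{LM} F. L\"ubeck and G. Malle, $(2,3)$-generation of exceptional groups, {\it J. London Math. Soc.} {\bf 59} (1999), 109--122.

\bibitem{Mil} G.A. Miller, On the groups generated by two operators, {\it Bull. Amer. Math. Soc.} {\bf 7} (1901), 424--426.

\bibitem{Neu} P.M. Neumann, {\it A study of some finite permutation groups}, DPhil thesis, University of Oxford, 1966.

\bibitem{Pel} M.A. Pellegrini, The $(2,3)$-generation of the special linear groups over finite fields, arXiv:1605.04276.

\bibitem{PT1} M.A. Pellegrini and M.C. Tamburini Bellani, The $(2,3)$-generation of the finite unitary groups, arXiv:1807.09270.

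\bibitem{PT2} M.A. Pellegrini and M.C. Tamburini Bellani, On the $(2,3)$-generation of the finite symplectic groups, arXiv:2005.10347.

\bibitem{PS} C.E. Praeger and J. Saxl, On the orders of primitive permutation groups, {\it Bull. London Math. Soc.} {\bf 12} (1980), 303--307.

\bibitem{Sch} M. Schaffer, Twisted tensor product subgroups of finite classical groups, {\it Comm. Algebra} {\bf 27} (1999), 5097--5166.

\bibitem{Scott} L.L. Scott, Matrices and cohomology, {\it Ann. of Math.} {\bf 105} (1977), 473--492.

\bibitem{SS} D. Segal and A. Shalev, On groups with bounded conjugacy classes, {\it Quart. J. Math.} {\bf 50} (1999), 505--516.

\bibitem{St} R. Steinberg, Endomorphisms of linear algebraic groups, {\it Mem. Amer. Math. Soc.} {\bf 80} (1968).

\bibitem{Wol} A.J. Woldar, On Hurwitz generation and genus actions of sporadic groups, {\it Illinois J. Math.} {\bf 33} (1989), 416--437.

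\end{thebibliography}

\end{document}
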